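# Asymptotic determinism of random field Ising spin chains: a proof of power-law loss of memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the random field Ising chain forgets its initial condition under heat-bath Glauber dynamics. Fisher, Le Doussal and Monthus conjectured, on the basis of a real space renormalization group (RSRG), that this memory decays as a power of time, although domains grow only as $\ln^2t$. We prove the conjecture for bounded, centered, independent fields. Suppose that a random fraction $p>0$ of the spins starts aligned with the field. Then a given spin at time $t$ is independent of all the other initial spins, except with probability $Ct^{-\eta}$. The constants do not depend on the exchange $J$. We also show that before equilibrium the memory of a random initial state is at least $t^{-1-o(1)}$. The decay is therefore bounded on both sides by powers, and the exponent obtained from the RSRG cannot describe it at weak disorder. The results apply to the remanent magnetization and to the $\pm J$ spin glass chain in a field.

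## I. Introduction

After a quench, a disordered magnet orders by thermal activation over growing barriers. One might expect such a slow system to be equally slow in forgetting how it was prepared. The random field Ising model (RFIM) in one dimension is the simplest place to test this expectation. Its domain walls perform Sinai walks [1] in two opposite random potentials and annihilate on meeting.

Fisher, Le Doussal and Monthus (FLM) [2,3] analyzed this process by decimating barriers in order of height. Their scaling functions rest on the claim that the chain reaches a "full" state, with a wall at every extremum of the renormalized potential. In [3] they also argued that the influence of the initial condition disappears as a non-universal *power* of time, and called this property asymptotic determinism. For a quench from infinite temperature they obtained the exponent

$$\eta_e=T\Big[\ln 2\big/\big(2\overline{h^2}\big)\Big]^{1/2}.\tag{1}$$

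Their argument concerns the effective dynamics, whose errors are of order $1/\ln t$, far larger than the effect in question. It also assumes that a correctly oriented pair of walls inside a renormalized bond always reaches the two ends. In fact such a pair annihilates if it bounds a smaller bond that is decimated first.

Parts of the RSRG picture have since been proved. Collin, Giacomin and Hu [4] showed that the *equilibrium* configuration differs from the predicted one on a fraction $O(\ln\ln J/J)$ of the sites. Cheliotis [5] established the predicted sign changes of the valley bottom for a *single* walker. The coarsening chain has been simulated [6], and memory in other Ising models has been studied numerically [7]. Exponential convergence is known for translation invariant chains at fixed couplings [8], but it gives no information uniform in $J$. We know of no earlier proof of a rate of memory loss in the coarsening RFIM.

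Here we prove the power law for the microscopic dynamics, uniformly in $J$, together with a power-law lower bound. We take from FLM the idea of following the landscape scale by scale; the extrema we use are a one-sided version of those in [3,4,9]. The graphical construction [10] and the path bounds on relaxation times [11,12] are standard. The new step is to show that failures at different scales have costs that multiply.

Section II defines the models and Section III states the results. Section IV introduces the droplets on which the proofs are based. In Section V we show that a single initial defect heals, and in Section VI we treat general initial conditions. Section VII gives the lower bound, and Section VIII discusses open questions. Technical estimates are proved in the appendices.

## II. Models and notation

### A. Random field Ising model

The Hamiltonian on $\mathbb Z$ is

$$\mathcal H=-J\sum_iS_iS_{i+1}-\sum_ih_iS_i,\qquad 0\le J\le\infty .$$

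The fields are independent, identically distributed and bounded, with mean zero and positive variance. At temperature $T>0$ we put

$$\omega_i=2h_i/T,\qquad W(x)-W(x-1)=\omega_x,\qquad W(0)=0,\qquad t_{eq}=e^{4J/T}.$$

Thus $-TW$ is the Sinai potential of [3]. We fix an integer $M$ with $|\omega_i|\le M$.

#### 1. Dynamics

Each site carries a rate-one Poisson process of *marks*, each with an independent uniform label $U\in[0,1]$. At a mark, $S_i$ is set to $+1$ if

$$U\le\big[1+e^{-\omega_i-(2J/T)(S_{i-1}+S_{i+1})}\big]^{-1},$$

and to $-1$ otherwise. All runs use the same marks. This coupling preserves the order between configurations [10].

A mark is *positive* if $U\le[1+e^{-\omega_i}]^{-1}$, and *negative* otherwise. A positive mark sets $S_i$ to the larger of its two neighbors, and a negative mark sets it to the smaller. The exceptions are the *creation marks*, which impose their sign whatever the neighbors are. Given its sign, a mark is a creation mark with probability at most $C/t_{eq}$.

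#### 2. Initial conditions

Each site is a *seed* with probability $p>0$, independently of everything else. An initial configuration is *admissible* if $S_i={\rm sign}\,h_i$ at every seed with $h_i\neq0$. The other spins are arbitrary, and may even depend on the marks.

Suppose each initial spin has conditional probability at least $p$ of taking either sign, given the fields and the other spins. Revealing the spins one at a time then couples the state to seeds for which it is admissible. This covers product states of magnetization $|m_0|<1$, and Gibbs states at a temperature $T_0$ with $J/T_0<\infty$. Two independent states of this kind share seeds of density $p^2$.

The symbol $\mathbb P$ refers to fields, initial data and marks together. Constants $c,C>0$ depend only on $p$ and on the law of $\omega_i$, unless stated otherwise. They never depend on $J$.

### B. Ising spin glass in a magnetic field

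A gauge transformation maps the $\pm J$ chain in a uniform field $h$ to the RFIM with $h_i=\pm h$ [3]. The saturated state becomes $S_i={\rm sign}\,h_i$, which is admissible. Our upper bound therefore also compares a quench from high field with a quench from high temperature.

## III. Qualitative behavior and summary of results

**Theorem 1.** *There are $C,\eta>0$ such that, for all $J\in[0,\infty]$ and $t\ge1$,*

$$\mathbb P\big(S_0(t)\text{ is not the same for all admissible initial configurations}\big)\le Ct^{-\eta}.$$

In particular, with probability tending to one, all admissible runs coincide on a window of $t^{\eta/2}$ sites. This is enormously larger than the domain size $\ln^2t$. For two admissible initial laws, the laws at time $t$ of any $N$ spins differ by at most $CNt^{-\eta}$ in disorder-averaged total variation. This last statement does not require the runs to share their noise.

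**Theorem 2.** *Let the initial pairs $(S_i,S_i')$ of two runs be independent and identically distributed, independently of the fields, with $q=\mathbb P(S_i=+,\,S_i'=-)>0$. For each $\delta>0$ there is a $t_0$, independent of $J$, such that*

$$\mathbb P\big(S_0(t)\ne S'_0(t)\big)\ge t^{-1-\delta}\qquad\text{for } t\ge t_0,\quad t\ln^2t\le t_{eq}.$$

*If $q$ is close enough to $1$, depending on $\delta$ and the law of $\omega_i$, the right side may be replaced by $t^{-\delta}$.*

Two independent infinite-temperature states have $q=1/4$, so their memory exponent is at most $1$. Formula (1) exceeds $1$ when $\overline{h^2}<\frac12T^2\ln2$, and cannot be the memory exponent there.

For a symmetric field law, start from a product state with magnetization $0<m_0<1$. Couple it monotonically to the product state with magnetization $-m_0$. The probability that the two runs disagree at a site equals the remanent magnetization. Hence, in the range of Theorem 2,

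$$t^{-1-\delta}\le\overline{\langle S_0(t)\rangle}\le Ct^{-\eta}.\tag{2}$$

The best possible exponent tends to zero as $m_0\to1$, so it is indeed non-universal.

The mechanism is as follows. Seeds on either side of a defect grow into domains, whose inner walls meet and remove it. An attempt on one time scale can fail, for instance because two barriers are nearly equal. A single attempt therefore gives only logarithmic accuracy. We make of order $\ln t/\ln\ln t$ attempts, and show that losing a fixed fraction of them costs a power of $t$.

## IV. Droplets and seeds

### A. Droplets

Label the bond $(x,x+1)$ by $x$. A *plus droplet confined to $[x,y]$* is an interval of sites $(a,b]$, with $x\le a<b\le y$, whose walls move as follows.

- The wall $b$ steps right at a positive mark at $b+1$, and left at a negative mark at $b$.
- The wall $a$ steps left at a positive mark at $a$, and right at a negative mark at $a+1$.
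- Steps out of $[x,y]$ are suppressed.

The droplet *collapses* when $b-a=1$. It *fills* $[x,y]$ when $a=x$ and $b=y$. It uses only marks at sites in $(x,y]$. Minus droplets are defined by reversing all signs.

Until collapse the two walls are independent, with all jump rates between $c$ and $1$. For a droplet of sign $\epsilon$, the reversible weight is $e^{\rm depth}$, where the *depth* is $\epsilon[W(b)-W(a)]$.

Two facts follow by checking a single mark.

1. A droplet stays inside any larger droplet of the same sign whose confining interval contains its own.
2. If its sites have its sign in some run, this remains true until it collapses or a creation mark occurs in its confining interval.

The following two estimates hold for fixed fields. They are proved in Appendix A.

**Lemma 1.** *Consider one wall, or a pair of walls, in an interval of at most $L$ bonds.*

*(a) The probability of visiting by time $s$ a state whose weight is at most $e^{-u}$ times the initial weight is at most $CL^2(s+1)e^{-u}$.*

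*(b) Suppose every state is joined to a target set by a path along which the weight stays at least $e^{-\Gamma}$ times its starting value. Then the probability of not reaching the target by time $s$ is at most $\exp(CL-cse^{-\Gamma}/L^4)$. The walls need only be independent until the target is reached.*

**Lemma 2.** *A plus droplet confined to $[x,y]$ starts with $b=y$. Let $x\le v<w<y$.*

*(a) The probability that $a$ visits $w$, and the droplet then collapses before $a$ reaches $v$, is at most $C(y-v)^2\exp[\max_{[v,w]}W-W(y)]$.*

*(b) The probability that $a$ visits $v$, and the droplet collapses within a further time $s$, is at most $C(y-x)\,s\,e^{W(v)-W(y)}$.*

### B. Seed droplets

Choose $\omega_*>0$ with $\mathbb P(\omega_i\ge\omega_*)>0$, and a large integer $G\ge2M$. Let $y_k$ be the first $x\ge0$ with $W(x)\ge kG$.

The index $k$ is *fertile* if $y_k-y_{k-1}\le\lceil G/\omega_*\rceil$ and all sites of $(y_{k-1},y_k]$ are seeds with positive field. These sites then form the *seed droplet of index $k$*, whose right wall we confine to $b\le y_k$.

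The interval of levels $[iG,kG]$ is *barren* if no seed droplet with index in $((i+k)/2,k]$ brings its left wall to $y_i$ before collapsing.

**Lemma 3.** *For a suitable $G$, any given non-overlapping level intervals of total length $\Lambda$ are all barren with probability at most $e^{-c\Lambda}$.*

The proof is in Appendix B. The same statement holds for minus droplets and $-W$. It also holds to the left of the origin, with $W$ replaced by $\tilde W(x)=-W(-x)$.

## V. Healing of a single defect

**Proposition.** *There is $\eta_0>0$ such that, for large $t$, the following holds outside an event of probability at most $Ct^{-\eta_0}+Ct\ln^3t/t_{eq}$. Any two admissible initial configurations that differ only at site $0$ give runs that coincide from time $t$ on.*

Let $\Delta$ be the least multiple of $G$ above $20\ln\ln t$. Put

$$n=\lfloor\ln t/\Delta\rfloor-1,\qquad \ell=n\Delta,\qquad L=\ell^3,\qquad\Gamma_j=j\Delta,\qquad t_j=e^{(j+1)\Delta}.$$

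Then $t_n\le t$, $\ell\sim\ln t$, $e^\Delta\ge\ell^{20}$ and $2^n=e^{o(\ell)}$. *Stage $j$* is the time interval $[t_{j-1},t_j]$, for $1\le j\le n$.

We call an event *negligible* if its probability is at most $Ce^{-c\ell}$. We also discard the event that a creation mark occurs in $[-L,L]$ before time $t$, which accounts for the second term in the Proposition. Every discarded event will depend only on the fields, seeds and marks.

### A. The first slope at scale $\Gamma$

A function $f$ has a *fall* of size $\Gamma$ if $f(x)-f(x')\ge\Gamma$ for some $x<x'$. For $\Gamma>0$ define:

- $y(\Gamma)$, the first point at which the range of $W$ on $[0,y]$ is at least $\Gamma$;
- $\epsilon(\Gamma)=+$ if $W$ has a new maximum there, and $\epsilon(\Gamma)=-$ otherwise;
- $z(\Gamma)$, the last minimizer of $\epsilon W$ on $[0,y]$;
- $\nu(\Gamma)$, the first point after $y$ at which $\epsilon W$ is at least $\Gamma$ below its running maximum;
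- $Y(\Gamma)$, the first maximizer of $\epsilon W$ on $[0,\nu]$.

The *slope* is $\sigma=[z,Y]$, and its height is $F=|W(Y)-W(z)|\ge\Gamma$. On $[y,\nu)$ we have $\epsilon W>\epsilon W(y)-\Gamma\ge\epsilon W(z)$. This gives two properties.

**(S1)** On $[0,Y]$, the function $\epsilon W$ has no fall of size $\Gamma$, its last minimizer is $z$, and its range is $F$. On $[0,z]$ its range is less than $\Gamma$.

**(S2)** $Y$ and $F$ are nondecreasing in $\Gamma$. If $\Gamma\le\Gamma'\le F(\Gamma)$, then $\epsilon$ and $z$ are the same at $\Gamma$ and $\Gamma'$.

A subscript $j$ denotes the value at $\Gamma_j$, with $Y_0=F_0=0$. A tilde denotes the same object built from $\tilde W$.

Each block of $\ell^2$ sites contains both a rise and a fall of size $\ell$ with probability at least $c$. Hence $Y_n,\tilde Y_n\le L$ outside a negligible event, and we assume this from now on.

Stage $j$ is *marginal* if $|\Gamma_j-F_m|<30\Delta$ for some $0\le m\le n$. Appendix C shows that, outside a negligible event,

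$$\#\{\text{marginal stages}\}\le n/20.\tag{3}$$

### B. Guards

A *right guard* is a droplet whose sites have its sign in both runs, and to the right of which the runs agree. It remains a right guard until it collapses. Indeed, each site $i\ge a+2$ has neighbors on which the runs agree, and the moves of the wall $a$ account for the sites $a$ and $a+1$. Seed droplets on the right start as right guards. Left guards are defined symmetrically.

Stage $j$ is *held* if at time $t_{j-1}$ there is a right guard of sign $\epsilon_j$ in $\sigma_j$ which, when confined to $\sigma_j$, survives until $t_j$.

Consider any droplet of sign $\epsilon_j$ confined to $\sigma_j$. Move $a$ to $z_j$, and then $b$ to $Y_j$. By (S1) the weight stays above $e^{-\Gamma_j}$ times its starting value. Stage $j$ lasts at least $\ell^{20}e^{\Gamma_j}/2$, so Lemma 1(b) applies with error $e^{-c\ell^8}$. A union bound over stages and starting positions shows that, outside a negligible event, every such droplet collapses or fills $\sigma_j$ during stage $j$.

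There are two ways to hold a stage.

#### 1. Keeping the previous guard

For $j\ge2$ put $\mu_j=F_{j-1}-\Gamma_j$. Let $\Theta_j$ be the event that the droplet which fills $\sigma_{j-1}$ at time $t_{j-2}$, and is confined there, collapses by time $t_j$.

Suppose that $\mu_j\ge0$, stage $j-1$ is held, and $\Theta_j$ does not occur. Then stage $j$ is held. Indeed, the old guard fills $\sigma_{j-1}$ during stage $j-1$, and from then on it coincides with the droplet defining $\Theta_j$. By (S2), $\sigma_{j-1}\subset\sigma_j$ and the two signs agree.

For $\mu_j\ge30\Delta$, Lemma 1(a) gives, for fixed fields,

$$\mathbb P(\Theta_j)\le CL^2e^{\Delta-\mu_j}\le e^{-\mu_j/3}.\tag{4}$$

The events $\Theta_j$ with $j$ of a given parity involve disjoint time intervals, so they are independent.

#### 2. Using a new guard

Put $\lambda_m=\min(F_m,\ell)-F_{m-1}$, and suppose $\lambda_m\ge30\Delta$. Take $\epsilon_m=+$; the other sign is symmetric. Let

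$$u=W(z_m)+F_{m-1}+\Delta .$$

There is a point $v\ge\max(z_m,Y_{m-1})$, preceding the first passage of $W$ to level $u$, such that

$$W(v)\le u-\Gamma_m.\tag{5}$$

If $z_m\ge Y_{m-1}$, take $v=z_m$ and use (S1) together with $F_{m-1}\ge\Gamma_{m-1}$. Otherwise $Y_{m-1}$ lies beyond the last minimizer $z_m$. It must then be a maximum of $W$, with $W(Y_{m-1})=u-\Delta$, and $v=\nu_{m-1}$ works.

The levels from $u$ to $u+\lambda_m-\Delta$ lie in $(0,\ell]$ and are first reached in $(v,Y_m]$. Choose among them an interval $I_m=[iG,kG]$ whose endpoints are multiples of $\Delta$ and whose length is at least $\lambda_m-3\Delta$. Confine the seed droplets with index in $((i+k)/2,k]$ to the right of $v$.

Let $E_m$ be the event that one of these droplets brings its left wall to $y_i$ and then collapses by time $t_m$. Apply both parts of Lemma 2, with $w=y_i$, and use (5) and $t_m=e^{\Gamma_m+\Delta}$. There are at most $\ell$ droplets, so for fixed fields and seeds

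$$\mathbb P(E_m)\le C\ell L^2\,e^{\Delta}\,e^{-(\lambda_m-3\Delta)/2}\le e^{-\lambda_m/3}.\tag{6}$$

The events $E_m$ involve the disjoint sets of sites $(Y_{m-1},Y_m]$, so they are independent.

If $I_m$ is not barren and $E_m$ does not occur, one of these droplets survives until $t_m$ inside $\sigma_m$. Stage $m$ is then held.

### C. Most stages are held

Suppose at most $n$ independent events have probabilities at most $e^{-w_j/3}$. The weights $w_j$ of those that occur sum to $s$ or more with probability at most $2^ne^{-s/3}$. Applying this to (4) and (6) gives, outside a negligible event,

$$\sum_{j:\,\mu_j\ge30\Delta}\mu_j\mathbf 1_{\Theta_j}\le\frac{\ell}{20},\qquad\sum_{m:\,\lambda_m\ge30\Delta}\lambda_m\mathbf 1_{E_m}\le\frac\ell{20}.\tag{7}$$

The intervals $I_m$ of a given sign do not overlap, since their levels are first reached in disjoint regions. There are at most $3^n$ families of non-overlapping intervals with endpoints in $\{0,\Delta,\dots,\ell\}$. Since $|I_m|\ge0.9\lambda_m$, Lemma 3 and a union bound over these families give, outside a negligible event,

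$$\sum_{m:\,\lambda_m\ge30\Delta}\lambda_m\mathbf 1_{\{I_m\text{ barren}\}}\le\frac\ell{20}.\tag{8}$$

Now let stage $j$ be neither held nor marginal. Let $i\le j$ be the smallest index such that none of the stages $i,\dots,j$ is held.

- If $\Gamma_j\le F_{i-1}$, then $i\ge2$ and $\mu_i\ge30\Delta$. Stage $i-1$ is held, so $\Theta_i$ occurs. At most $\mu_i/\Delta$ values of $j$ arise in this way from a given $i$.
- Otherwise $F_{m-1}<\Gamma_j\le F_m$ for some $m\in[i,j]$, and $\lambda_m\ge30\Delta$. Stage $m$ is not held, so $I_m$ is barren or $E_m$ occurs. At most $\lambda_m/\Delta$ values of $j$ arise from a given $m$.

By (3), (7) and (8), at most $n/5$ stages are marginal or not held. The same is true on the left.

### D. Meeting of the guards

Two guards of the same sign might be separated by a high barrier across the origin. This cannot happen on more than half of the scales.

Call $\Gamma$ *favorable* if $\epsilon\neq\tilde\epsilon$, or if $|W(z)|+|\tilde W(\tilde z)|\le\Gamma$. The quantity $W(z)+\epsilon\Gamma/2$ is the midpoint of the range of the linearly interpolated walk, at the moment when that range has width $\Gamma$. Therefore

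$$D(\Gamma)=W(z)+\tilde W(\tilde z)+(\epsilon+\tilde\epsilon)\Gamma/2$$

is continuous and piecewise linear, with $D(0^+)=0$ and slope $(\epsilon+\tilde\epsilon)/2$.

At an unfavorable scale, $\epsilon=\tilde\epsilon$ and $\epsilon D<0$, so $|D|$ has slope $-1$. Elsewhere $|D|$ has slope at most $1$. Since $|D(\ell)|\ge0$, the unfavorable scales in $(0,\ell]$ have measure at most $\ell/2$.

Thus at least $n/2$ of the intervals $(\Gamma_{j-1},\Gamma_j]$ contain a favorable scale. Since $2n/5<n/2$, one such $j$ is held and non-marginal on both sides. For this $j$ we have $F_{j-1},\tilde F_{j-1}>\Gamma_j$. By (S2), $\Gamma_j$ itself is favorable.

At time $t_{j-1}$, enlarge the confining intervals of both guards to $[-\tilde Y_j,Y_j]$. They still survive until $t_j$. All discrepancies lie in $(a',a]$, where $a'$ and $a$ are the inner walls of the left and right guards. These walls are independent until the gap closes, and a gap of one site closes at rate at least $c$.

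We check the path condition of Lemma 1(b). By symmetry we may take $\epsilon_j=+$.

- If $\tilde\epsilon_j=+$, the weight is $e^{W(a')-W(a)}$. Falls of $W$ on either side of the origin are smaller than $\Gamma_j$, by (S1). Falls across the origin are at most $|W(z_j)|+|\tilde W(\tilde z_j)|\le\Gamma_j$. Move $a$ leftward to $a'$.
- If $\tilde\epsilon_j=-$, the weight is $e^{-W(a')-W(a)}$. Let $z_*$ be whichever of $z_j$ and $-\tilde z_j$ has the lower value of $W$. By (S1), on the way from any point to $z_*$, $W$ rises less than $\Gamma_j$ above its starting value. Move $a$, and then $a'$, toward $z_*$ until the gap closes.

In both cases the weight stays at least $e^{-\Gamma_j}$ times its starting value. Lemma 1(b), with a union bound over stages and starting positions, shows that the gap closes by time $t_j$ outside a negligible event. The runs then agree everywhere, which proves the Proposition. ∎

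## VI. General initial conditions and arbitrary exchange

For $t\ge t_{eq}^{3/2}$, Theorem 1 follows from the equilibration estimate in Appendix D. Here we take $t<t_{eq}^{3/2}$ large, and put $\ell=\lceil\ln t\rceil$. We first show that distant initial spins have no influence, even though creation marks may now occur.

### A. Screens

We claim that each block of $\ell^2$ sites is a *screen* with probability at least $c$. This means that at every time up to $t$ it contains a plus droplet, constructed below, whose sites are plus in every admissible run. The construction uses only the data in the block, so disjoint blocks are independent.

Put the origin at the left end of the block. By the invariance principle, with probability at least $c$ the walk reaches level $16\ell$ inside the block before any fall of size $\ell/10$. Condition on this event. Let $k=\lfloor16\ell/G\rfloor$ and $I=[0,y_k]$, so that $W(y_k)\ge15\ell$. The following three statements hold with probability $1-o(1)$.

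1. Some seed droplet confined to $I$ survives until time $t^{1/4}$. This follows from Lemma 3 for $[0,kG]$, and Lemma 2(b) with $v=0$.
2. The creation marks in the block during $[0,t]$ are separated from each other, and from time $0$, by more than $t^{1/4}$. The failure probability is $O(\ell^4t^{5/4-4/3})$.
3. Start any plus droplet confined to $I$ at time $0$, or at one of the first $t$ creation times. It collapses or fills $I$ within time $t^{1/4}$, and it does not lose depth $4\ell$ within time $t$. This follows from Lemma 1 with $\Gamma=\ell/5$, the strong Markov property and a union bound.

The seed droplet fills $I$ before the first creation mark. From then on it coincides with the droplet that started full, so its depth at that mark is at least $11\ell$.

If the mark falls inside the droplet, keep the deeper of the two pieces on either side of the marked site. Otherwise keep the whole droplet. The new droplet has depth at least $5\ell$, so it does not collapse, and it refills $I$ before the next creation mark. Iterating up to time $t$ proves the claim.

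### B. Proof of Theorem 1

Except with probability $2e^{-c\ell^2}$, there is a screen on each side of the origin within distance $\ell^4$.

Take two admissible runs that agree initially on $[-\ell^4,\ell^4]$. By the argument used for guards, they continue to agree between the outer walls of the two screening droplets. Cutting a droplet at a creation mark preserves this, because the marked site takes the same value in both runs. The runs therefore agree at the origin at time $t$.

Apply the Proposition at time $\sqrt t$ to each site of this window. All these healing events hold except with probability

$$C\ell^4\big(t^{-\eta_0/2}+\ell^3t^{1/2-2/3}\big).$$

Any admissible configuration can be turned into any other by changing the spins in the window one at a time, and then all the spins outside it. Each intermediate configuration is admissible, and no step changes $S_0(t)$. ∎

## VII. Rare events and the lower bound

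We exhibit a landscape in which a small initial defect takes over an entire slope. Here $\ell=\ln t$, and constants may also depend on $\delta$ and $q$.

### A. The landscape

Let $\vartheta^2$ be the variance of $\omega_i$. Take a large integer $N_0$ and put $\gamma=\vartheta/\sqrt{N_0}$. Let $N$ be the least multiple of $N_0$ with $\gamma N\ge\ell+\sqrt\ell$, and put $x_k=kN$. Let $\Phi$ start at $0$ and have slopes $-\gamma,+\gamma,-\gamma$ on the three intervals between $x_0,x_1,x_2,x_3$.

Suppose $|W-\Phi|\le\vartheta\sqrt{N_0}$ at the start of a block of $N_0$ sites. By the central limit theorem, the same holds at its end with probability at least an absolute constant. There are about $3\ell/(\vartheta\sqrt{N_0})$ blocks. For $N_0$ large, we therefore have

$$|W-\Phi|\le C\quad\text{on }[x_0,x_3]$$

with probability at least $t^{-\delta}$. Fix such fields. Barriers within each of the three pieces are bounded, so $\ell^6$ is a sufficient relaxation time in Lemma 1(b).

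Let $r=\lceil\sqrt\ell\rceil$ and $w=x_2-r$. With probability $q^{2r}=t^{-o(1)}$, initially $S=+$ and $S'=-$ on $(w,x_2+r]$. We follow two droplets:

- in $S'$, the minus droplet $(\alpha,\beta]=(w,x_2+r]$, confined to $[x_0,x_3]$;
- in $S$, the plus droplet $(w+1,x_2]$, confined at first to $[w+1,x_2]$.

### B. The thermal fluctuation

The wall $\alpha$ has weight $e^W$. Consider it killed when it steps to the right of $w$.

Started at $x_1$, it reaches $\{x_0,w\}$ within time $\ell^6$ with probability $1-o(1)$. Each of these two points is reached first with probability at least $c$, because the sums of $e^{-W}$ on the two sides of $x_1$ are comparable. Its expected time at $w$ before time $\ell^6+1$ is thus at least $c$.

By reversibility there is a time $s\le\ell^6+1$ at which the killed wall, started at $w$, is at $x_1$ with probability at least $c\ell^{-6}e^{-\gamma N}$. From there it reaches $x_0$ within time $\ell^6$ with probability at least $c$.

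Let $\mathcal E$ be the event that $\alpha$ reaches $x_0$ at a time $\tau\le3\ell^6$ without passing to the right of $w$. We have shown that

$$\mathbb P(\mathcal E)\ge t^{-1-o(1)}.$$

This event involves only marks at sites up to $w+1$, and at times up to $\tau$. Given $\mathcal E$, Lemma 1 shows that each of the following has probability $1-o(1)$.

1. The wall $\beta$ reaches $x_3$ within time $\ell^6$, and stays to the right of $x_2$ until time $t$.
2. The plus droplet keeps depth at least $\gamma r/2$ until time $\tau$. We then enlarge its confining interval to $[x_1,x_2]$. It fills this interval within time $\ell^6$, and survives until time $t$.
3. After time $\tau$, the wall $\alpha$ stays to the left of $x_1$ until time $t$.

The error terms are powers of $\ell$ times $e^{-\gamma r/2}$ or $te^{-\gamma N}$.

There are at most $6Nt$ marks in $(x_0,x_3]$ before time $t$, except with probability $e^{-ct}$. Given their positions and signs, none is a creation mark with probability at least $1-CNt/t_{eq}\ge1/2$.

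On all these events, at time $t$ the run $S'$ is minus throughout $(x_1,x_2]$, while $S$ has a plus spin there. By translation invariance,

$$N\,\mathbb P\big(S_0(t)\ne S_0'(t)\big)\ge t^{-1-\delta-o(1)}.$$

Since $\delta$ is arbitrary, this proves the first assertion of Theorem 2.

If $q$ is close to $1$, then $q^{3N}\ge t^{-\delta}$. We may then require $S=+$ and $S'=-$ initially on all of $(x_0,x_3]$. The two droplets start by filling $[x_1,x_2]$ and $[x_0,x_3]$, so $\mathcal E$ is not needed. The bound becomes $t^{-2\delta-o(1)}$, which proves the second assertion. ∎

## VIII. Discussion and future prospects

The RFIM chain forgets its initial condition long before it equilibrates, and at a rate that cannot be read off from its domain size. Equation (2) expresses this through a quantity that can be measured in a single quench.

The theorems separate two sources of difference between runs. Differences due to the initial state decay as a power of $t$. Differences due to independent thermal noise are predicted in [3] to decay only as $1/\ln t$, and our results do not change that prediction. The proofs do not require the walls to sit where the RSRG places them.

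We have not determined the exponent, and the value of $\eta$ given by the proof is small. In the RSRG, the number of initial domains that contribute to a bond at scale $\Gamma$ grows as $\Gamma^\phi$, with $\phi$ the golden mean [3]. This suggests $\eta\propto p^{1/\phi}$ for dilute seeds, which we offer only as a conjecture. Unbounded fields, a uniform applied field and higher dimensions are not covered here.

## Appendix A: Estimates for one and two walls

**Proof of Lemma 1.** Write $\pi$ for the weight. Reversibility gives $P_s(\xi,\xi')\le\pi(\xi')/\pi(\xi)$. A visited state is kept for a unit time with probability at least $e^{-4}$. Integrating over $[0,s+1]$ and summing over at most $L^2$ states proves (a).

For (b), let $f$ vanish on the target, and let $\mathcal D$ be the Dirichlet form. Cauchy–Schwarz along a self-avoiding path from $\xi$ gives

$$\pi(\xi)f(\xi)^2\le CL^2e^\Gamma\,\mathcal D(f).$$

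Summing over $\xi$ shows that the lowest eigenvalue of the killed generator is at least $ce^{-\Gamma}/L^4$. The spectral bound on the survival probability has prefactor $[\sum\pi/\min\pi]^{1/2}\le e^{CL}$. ∎

**Proof of Lemma 2.** Realize $a$ and $b$ as independent walks, reflected in $[x,y]$ and continued beyond the collapse. Reversibility gives $\mathbb P(b_s=i)\le e^{W(i)-W(y)}$.

Collapse occurs from a state with $b=a+2$, at rate at most $2$. For stopping times $\tau\le\tau'$ of the walk $a$, it follows that

$$\mathbb P\big(\text{collapse in }(\tau,\tau']\big)\le C\,\mathbb E\int_\tau^{\tau'}e^{W(a_s)-W(y)}\,ds.\tag{A1}$$

The walk $a$ has weights $e^{-W(i)}$ and resistances $e^{W(i)}+e^{W(i+1)}$. Started at $w$, its expected time at $i$ before reaching $v$ is $e^{-W(i)}$ times the resistance between $v$ and $\min(i,w)$. Inserting this in (A1) gives (a).

Started at $v$, it satisfies $\mathbb P(a_s=i)\le e^{W(v)-W(i)}$. Inserting this in (A1) gives (b). ∎

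## Appendix B: Barren intervals

Let $\mathcal F_k$ contain the fields and seeds on $(0,y_k]$, and put $m_*=\lceil G/\omega_*\rceil$. Given $\mathcal F_{k-1}$, the index $k$ is fertile with probability at least

$$\rho=[p\,\mathbb P(\omega_i\ge\omega_*)]^{m_*}.$$

Fix $i\le k_0$. Let $Q_k$ be the probability, over the marks, that no seed droplet with index in $(k_0,k]$ reaches $y_i$. Set $Q_k=1$ for $i\le k\le k_0$. Then $Q_k$ is $\mathcal F_k$-measurable and $Q_k\le Q_{k-1}$.

Suppose $k>k_0$ is fertile and its droplet fails. For some $1\le d\le k-i-1$, its left wall visits $y_{k-d}$ and the droplet collapses before that wall reaches $y_{k-d-1}$. By Lemma 2(a), this has probability at most

$$f_{k,d}=\min\big\{1,\;C(m_*+y_{k-1}-y_{k-d-1})^2e^{-dG}\big\}.$$

This event uses only marks to the right of $y_{k-d-1}$. The droplets with index at most $k-d-1$ use none of those marks. Hence, when $k$ is fertile,

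$$Q_k\le X_k:=\sum_d f_{k,d}\,Q_{k-d-1}.$$

Both $X_k$ and $Q_{k-1}$ are $\mathcal F_{k-1}$-measurable. Since $Q_k\le Q_{k-1}-\mathbf 1_{\{k\text{ fertile}\}}(Q_{k-1}-X_k)^+$, we obtain

$$\mathbb E[Q_k\mid\mathcal F_{k-1}]\le(1-\rho)Q_{k-1}+\rho X_k.\tag{B1}$$

A centered walk with bounded steps and positive variance stays below level $u\ge0$ for $s$ steps with probability at most $C(1+u)/\sqrt s$ [13]. Taking $s=e^{dG/4}$ gives

$$\mathbb E[f_{k,d}\mid\mathcal F_{k-d-1}]\le e_d:=C(m_*+e^{dG/4})^2e^{-dG}+CdG\,e^{-dG/8},$$

with $C$ independent of $G$. Choose $G$ so large that $\sum_{d\ge1}e_de^{d+1}\le1/2$.

With $q_k=\mathbb E[Q_k\mid\mathcal F_i]$, (B1) becomes

$$q_k\le(1-\rho)q_{k-1}+\rho\sum_de_d\,q_{k-d-1}.$$

Since $(1-\rho)e^{\rho/2}\le1-\rho/2$, induction gives $q_k\le e^{-\rho(k-k_0)/2}$.

Taking $k_0=\lfloor(i+k)/2\rfloor$ shows that, given $\mathcal F_i$, the interval $[iG,kG]$ is barren with probability at most $e^{-\rho(k-i)/4}$. Non-overlapping intervals use disjoint sets of marks. Successive conditioning therefore proves Lemma 3. ∎

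## Appendix C: Marginal stages

We prove (3). Only values $F_m<2\ell$ matter, and each unit interval containing such values accounts for at most $62$ marginal stages. The indices with $\Gamma_m<\sqrt\ell$ contribute at most $\sqrt\ell+1=o(n)$ values.

Call an integer $k\in[\sqrt\ell,2\ell]$ *deep* if, after $y(k)$, the walk $\epsilon(k)W$ drops by $\sqrt\ell-1$ before it gains $1$. Suppose that $\Gamma_m\ge\sqrt\ell$ and $k\le F_m<k+1$. Then $\Gamma_m\le k$, so $y(k)$ lies on $\sigma_m$, less than $1$ below its top. Following the walk to $\nu_m$ shows that $k$ is deep.

By optional stopping, $k$ is deep with conditional probability at most $C/\sqrt\ell$, given the walk up to $y(k)$. This event is decided by the point $y(k+M+1)$.

If $n/2000$ integers are deep, then some residue class modulo $M+1$ contains at least $r=\lceil n/(2000(M+1))\rceil$ of them. The probability of this is at most

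$$(M+1)\binom{2\ell}{r}\Big(\frac C{\sqrt\ell}\Big)^r\le(M+1)\Big(\frac{C\Delta}{\sqrt\ell}\Big)^r\le Ce^{-c\ell},$$

since $r\ln\ell\ge c\ell$. Otherwise there are at most $0.031n+o(n)\le n/20$ marginal stages. ∎

## Appendix D: Times beyond equilibration

Let $t\ge t_{eq}^{3/2}$ and $R=\lfloor t^{1/10}\rfloor$. On $[-R,R]$, every run lies between two finite chains. One has all initial and boundary spins plus, and the other has them all minus.

**Relaxation.** We use the standard path argument [12] for the Gibbs measure $\pi$ of either chain. Join two configurations $\xi,\xi'$ by updating their differing spins from left to right. An intermediate configuration $\zeta$ and its complementary splice $\bar\zeta$ satisfy

$$\pi(\xi)\pi(\xi')\le t_{eq}\,\pi(\zeta)\pi(\bar\zeta),$$

because only one bond is affected by the splice. For a given step, $\bar\zeta$ determines $(\xi,\xi')$. The spectral gap is therefore at least $c/(Rt_{eq})$.

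Also $\ln(1/\min\pi)\le CR\ln t$. At time $t$, each chain is thus within total variation distance $\exp(CR\ln t-ct^{1/3}/R)$ of equilibrium. This is smaller than any power of $t$.

**Boundary influence.** Let $Z_{ss'}$ be the partition function of the sites $1,\dots,R$, with $S_0=s$ and $S_{R+1}=s'$. Use weight $1$ for a satisfied bond and $t_{eq}^{-1/2}$ for a broken bond. Then

$$0\le\det Z=(1-1/t_{eq})^{R+1}\le1,\qquad Z_{++}Z_{--}\ge e^{|W(R)|}/t_{eq}.$$

The second bound keeps only the configuration aligned with $W(R)$.

Reversing the right boundary spin from plus to minus multiplies the odds of $S_0=+$ by $1-\det Z/(Z_{++}Z_{--})$. It therefore changes the probability of $S_0=+$ by at most $\min\{1,t_{eq}e^{-|W(R)|}\}$.

By the Berry–Esseen theorem, the disorder average of this quantity is at most

$$t^{-1}+\mathbb P\big(|W(R)|\le2\ln t\big)\le C\,t^{-1/20}\ln t .$$

The left boundary is treated in the same way. The two finite chains are ordered, so they disagree at the origin with probability equal to the difference of their marginals. This is at most $Ct^{-1/20}\ln t$, which completes the proof of Theorem 1. ∎
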